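# Depth-2 linear circuits for disjointness of size N^1.1989 and degree N^0.2627

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N\times N$ disjointness matrix has depth-2 linear circuits of size $O(N^{1.1989})$, and depth-2 linear circuits of maximum input-output degree $O(N^{0.2627})$. This improves Ye's exponents $1.2449$ and $0.3199$. The circuits use only the weights $0$ and $1$, and the proofs need no computer verification. As a consequence, orthogonal pairs among $n$ Boolean vectors of dimension $d$ can be counted deterministically in time $O(n\cdot1.2^d)$. The main tool is a convexity theorem: the asymptotic weighted volume of a matrix is separately convex in its row and column weights.

## 1. Introduction

A *depth-2 linear circuit* for a matrix $M$ is a finite decomposition $M=\sum_i u_iv_i^{\mathsf T}$. Write $U_i,V_i$ for the supports of $u_i,v_i$. The *size* of the circuit is $\sum_i(|U_i|+|V_i|)$. The degree of a row is the number of sets $U_i$ containing it, and the degree of a column is the number of sets $V_i$ containing it. The *degree* of the circuit is the largest of these numbers.

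Let $\mathrm S(M)$ and $\mathrm D(M)$ be the minimum size and the minimum degree, and put
$$\sigma(M)=\lim_{n\to\infty}\mathrm S(M^{\otimes n})^{1/n},\qquad \delta(M)=\lim_{n\to\infty}\mathrm D(M^{\otimes n})^{1/n}.$$
As in [Ye26], we work over $\mathbb Z$ with coefficients in $\{0,\pm1\}$ unless stated otherwise, so the upper bounds hold over every field. We write $\sigma_+,\delta_+$ when only the coefficients $0,1$ are allowed. For a Boolean matrix, such a circuit is a partition of the 1-entries into rectangles.

Let $R_1=\begin{pmatrix}1&1\\1&0\end{pmatrix}$, with rows and columns indexed by $0,1$. Then $R_1^{\otimes n}$ is the disjointness matrix, of order $N=2^n$.

### Previous bounds

| Source | Bound on $\log_2\sigma(R_1)$ | Bound on $\log_2\delta(R_1)$ |
|---|---|---|
| Yates's algorithm | 1.293 | 0.5 |
| Jukna and Sergeev [JS13] | 1.272 | |
| Alman, Guan and Padaki [AGP23] | 1.258 | |
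| Sergeev [Ser22] | 1.251 | |
| Williams [Wil24] | | 0.4644 |
| Alman and Li [AL25] | 1.2495 | 1/3 |
| Ye [Ye26] | 1.244844 | 0.319866 |
| **This paper** | **1.1989** | **0.2627** |

Ye's bounds are the best earlier ones known to me. The recent preprint [NP26] revisits the transfer theorems of [AL25, Ye26]. I could consult only an excerpt of it, so the table does not reflect any numerical bounds it may contain. Coverings by overlapping rectangles can be smaller [CILS17, AL25], but they do not compute the linear map.

### New results

Let $\xi=1.19967\ldots$ be the positive root of $\xi\tanh\xi=1$.

**Theorem 1.**

- **(a)** $\sigma(R_1)\le\sigma_+(R_1)\le\sqrt2+\ln(1+\sqrt2)=2.29558\ldots<2^{1.1989}$.
- **(b)** $\delta(R_1)\le\delta_+(R_1)\le\xi<2^{0.2627}$.
- **(c)** With coefficients in $\{0,\pm1\}$ the degree bound is strict: $\delta(R_1)<\xi$.

For comparison, the standard trace-norm lower bounds in this model are $\sigma(R_1)\ge\sqrt5\approx2^{1.161}$ and $\delta(R_1)\ge2/\sqrt3\approx2^{0.2075}$. Theorem 1 closes more than half of each gap in the exponent.

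Ye [Ye26, Theorems 1.2 and 1.3] proves two reductions, valid for every $\varepsilon>0$:

- Orthogonal pairs between two sets of $n$ vectors in $\{0,1\}^d$ can be counted deterministically in time $O(n(\delta(R_1)+\varepsilon)^d)$ and space $O(nd)$.
- Online Subset Query can be solved deterministically in time $O((\delta(R_1)+\varepsilon)^d)$ per operation.

Theorem 1 therefore gives running times $O(n\cdot1.2^d)$ and $O(1.2^d)$, where the previous base was about $1.248$.

The same method improves the dependence on $c$ in the partial-match part of Ye's main theorem. It also applies to the Walsh–Hadamard matrix.

**Theorem 2.**

- **(a)** Let $c\ge2$ and let $P=(I_c\ \ \mathbf 1_c)$ be the $c$-ary partial-match matrix. Then
$$\sigma_+(P)\le c\Big(1+\frac1{\ln c}\Big),\qquad \delta_+(P)\le\sup_{0<\alpha<1}\big(2-c^{-(1-\alpha)/\alpha}\big)^\alpha\le2-\Omega\Big(\frac{\log\log c}{\log c}\Big).$$
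- **(b)** Over a field, with arbitrary coefficients allowed, every $2\times2$ matrix $M$ without zero entries has $\sigma(M)\le8/3<2^{1.4151}$.

Ye's bounds for (a) are $c(1+\Theta(\log\log c/\log c))$ and $2-\Theta(1/\log c)$ as $c\to\infty$. The construction behind (a) is a $c$-ary version of that of Fredman and Volper [FV82] (see the account in [LY26]), and I claim no novelty for $c=2$. Part (b) improves the Walsh–Hadamard exponent $1.443$ of [AGP23].

### Method and credit

We use a weighted form of the $\alpha$-volume of Alman and Li. A partition of the rows splits a row-weight vector into parts with disjoint supports, and volume is subadditive under such splits. We show that, asymptotically, it is subadditive under *arbitrary* nonnegative splits (Theorem 4). In communication terms, the players may use private coins.

The rounding argument is in the spirit of random covering [FV82] and of the Poisson functional representation [LE18]. We apply it to the continuous "buzzer" protocol for AND of Braverman, Garg, Pankratov and Weinstein [BGPW13]; see also Ma and Ishwar [MI13]. The resulting partitions repeatedly discard coordinates on which one player's input vanishes, as in the Håstad–Wigderson protocol [HW07].

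Section 3 converts volume into size and degree. It adapts the rebalancing and hole-fixing arguments of [AL25, Ye26], with full proofs.

## 2. Weighted volume is separately convex

In Sections 2 and 3 the coefficient set may be $\{0,1\}$, $\{0,\pm1\}$, or a field. The nonzero matrix $M$ is assumed to have a circuit in that model. Throughout,
$$0<\alpha<1,\qquad\beta=1-\alpha,\qquad r=1/\alpha,\qquad s=1/\beta,$$
so $r$ and $s$ are conjugate exponents. We write $z_+=\max(z,0)$.

For nonnegative vectors $f$ on the rows and $g$ on the columns, define
$$\operatorname{Vol}_\alpha(M;f,g)=\inf\sum_i\big\|f|_{U_i}\big\|_r\,\big\|g|_{V_i}\big\|_s,$$
where the infimum is over all circuits for $M$. This is monotone and positively homogeneous in each of $f$ and $g$. It is submultiplicative under Kronecker products, since circuits can be multiplied term by term. By Fekete's lemma, the limit
$$\Lambda_\alpha(f,g)=\lim_{n\to\infty}\operatorname{Vol}_\alpha(M^{\otimes n};f^{\otimes n},g^{\otimes n})^{1/n}$$
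exists and equals the infimum over $n\ge1$. In particular, every circuit for $M$ gives an upper bound on $\Lambda_\alpha$.

For pointwise maxima we have
$$\operatorname{Vol}_\alpha(M;\max(f,f'),g)\le\operatorname{Vol}_\alpha(M;f,g)+\operatorname{Vol}_\alpha(M;f',g).\tag{1}$$
To see this, take two circuits for $M$. Restrict the first to the rows where $f\ge f'$, restrict the second to the other rows, and add them.

The next lemma replaces maxima by sums, at a logarithmic cost.

**Lemma 3 (rounding).** Let $X$ be a finite nonempty set. Let $F:\mathbb R_{\ge0}^X\to\mathbb R_{\ge0}$ be monotone and positively homogeneous, with $F(\max(f,f'))\le F(f)+F(f')$. If $f=\sum_{w=1}^m f^{(w)}$ with all $f^{(w)}\ge0$, then
$$F(f)\le4J(1+\ln m)\sum_wF(f^{(w)}),\qquad\text{where } J=\lceil\ln(4|X|)\rceil.$$

*Proof.* For $1\le w\le m$ and $1\le j\le J$, let $Z_{w,j}$ be independent and uniform on $\{m/1,m/2,\dots,m/m\}$. Then $\mathbb E Z_{w,j}\le1+\ln m$.

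Fix $x$ with $f(x)>0$, and put $\pi_w=f^{(w)}(x)/f(x)$. The event $2Z_{w,j}\pi_w\ge1$ has probability $\min(1,\lfloor2m\pi_w\rfloor/m)$. For fixed $j$ these probabilities sum to at least $1$: either one of them equals $1$, or their sum is at least $\sum_w(2\pi_w-1/m)=1$. So the probability that none of the $mJ$ events occurs is at most $e^{-J}\le1/(4|X|)$.

By a union bound over $x$, with probability at least $3/4$ we have
$$f\le\max_{w,j}\,2Z_{w,j}f^{(w)},\qquad\text{and hence}\qquad F(f)\le2\sum_{w,j}Z_{w,j}F(f^{(w)}).$$
By Markov's inequality, with probability at least $1/2$ the last sum is at most $2J(1+\ln m)\sum_wF(f^{(w)})$. Some outcome satisfies both conditions. ∎

**Theorem 4 (separate convexity).** For all nonnegative $f,f',g,g'$,
$$\Lambda_\alpha(f+f',g)\le\Lambda_\alpha(f,g)+\Lambda_\alpha(f',g),\qquad \Lambda_\alpha(f,g+g')\le\Lambda_\alpha(f,g)+\Lambda_\alpha(f,g').$$

*Proof.* Put $v_n(f)=\operatorname{Vol}_\alpha(M^{\otimes n};f^{\otimes n},g^{\otimes n})$ and $v_0=1$. Expand $(f+f')^{\otimes n}$ into $2^n$ Kronecker products. Both $M^{\otimes n}$ and $g^{\otimes n}$ are invariant under permutations of the $n$ coordinates. So a product with $k$ factors $f$ and $n-k$ factors $f'$ has volume at most $v_k(f)v_{n-k}(f')$.

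By (1), Lemma 3 applies to $\operatorname{Vol}_\alpha(M^{\otimes n};\,\cdot\,,g^{\otimes n})$. It gives
$$v_n(f+f')\le O(n^2)\sum_{k=0}^n\binom nk v_k(f)\,v_{n-k}(f').$$
For each $\varepsilon>0$ there is a constant $C$ with $v_k(f)\le C(\Lambda_\alpha(f,g)+\varepsilon)^k$ for all $k$, and likewise for $f'$. Therefore
$$v_n(f+f')\le O(n^2)\,C^2\big(\Lambda_\alpha(f,g)+\Lambda_\alpha(f',g)+2\varepsilon\big)^n.$$
Take $n$-th roots, let $n\to\infty$, and then let $\varepsilon\to0$. The argument for columns is the same. ∎

## 3. From volume to size and degree

Let $\mu,\nu$ be positive weights on the rows and columns of $M$. Let $W_n(\mu,\nu)$ be the infimum, over circuits for $M^{\otimes n}$, of
$$\sum_i\big(\mu^{\otimes n}(U_i)+\nu^{\otimes n}(V_i)\big),$$
where the weight of a set is the sum of the weights of its elements. This sequence is submultiplicative. Powers such as $\mu^\alpha$ are taken entrywise, so $\|\mu^\alpha|_U\|_r=\mu(U)^\alpha$.

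**Lemma 5 (rebalancing).** Let $K>0$. If $\Lambda_\alpha(\mu^\alpha,\nu^\beta)\le K$ for every $\alpha\in(0,1)$, then $\lim_n W_n(\mu,\nu)^{1/n}\le K$.

*Proof.* Discard zero terms from all circuits. Say that a term has *masses* $(a,b)=(\mu^{\otimes n}(U_i),\nu^{\otimes n}(V_i))$. There is a constant $D\ge1$, depending only on $\mu$ and $\nu$, such that $|\ln(a/b)|\le Dn$ for every term.

Fix $0<\eta<1/2$. For each $\alpha\in[\eta,1-\eta]$, some power $M^{\otimes k}$ has a circuit whose masses satisfy
$$\sum_j a_j^\alpha b_j^{1-\alpha}<(Ke^\eta)^k.\tag{2}$$
The same circuit works in a neighbourhood of $\alpha$. By compactness, finitely many circuits serve the whole interval. After taking Kronecker powers, we may assume that they share the same $k$.

Put $T=D^2k/\eta$ and define
$$h(z)=\eta z+(1-2\eta)T\ln(1+e^{z/T}),\qquad\Psi(a,b)=b\,e^{h(\ln(a/b))}.$$
Then $\eta\le h'\le1-\eta$, $\ 0\le h''\le1/T$, and $h(z)\ge z_+-\eta|z|$.

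Start from the one-term circuit for $M^{\otimes0}$. In each round, replace every term, with masses $(a,b)$ say, by its Kronecker products with the terms of a circuit satisfying (2) for $\alpha=h'(\ln(a/b))$. This turns a circuit for $M^{\otimes n}$ into one for $M^{\otimes(n+k)}$. By Taylor's theorem,
$$\sum_j\Psi(aa_j,bb_j)\le\Psi(a,b)\,e^{(Dk)^2/T}\sum_ja_j^\alpha b_j^{1-\alpha}\le\Psi(a,b)\,(Ke^{2\eta})^k.$$
So when $k$ divides $n$, the sum of $\Psi$ over all terms is at most $2^T(Ke^{2\eta})^n$. Each term satisfies $\max(a,b)\le e^{\eta Dn}\Psi(a,b)$. Hence $\lim_n W_n^{1/n}\le Ke^{(2+D)\eta}$. Let $\eta\to0$. ∎

**Proposition 6.** Let $K>0$.

- **(a)** If $\Lambda_\alpha(\mathbf1,\mathbf1)\le K$ for all $\alpha$, then $\sigma(M)\le K$.
- **(b)** If $\Lambda_\alpha(f,g)\le K$ for all $\alpha$ and all positive $f,g$ with $\|f\|_r=\|g\|_s=1$, then $\delta(M)\le K$.

Here $\sigma$ and $\delta$ are taken with the same coefficient set as $\Lambda_\alpha$.

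*Proof.* Part (a) is Lemma 5 with all weights equal to $1$.

For (b), Lemma 5 applies to every pair of positive probability vectors $\mu,\nu$. Fix $\eta>0$. By compactness, choose finitely many such pairs so that every pair of probability vectors $(p,q)$ satisfies $p\le e^\eta\mu$ and $q\le e^\eta\nu$ for one of them.

Let $n$ be large. A *type class* is the set of all words of length $n$ with given letter frequencies. Let $X$ be a row type class with frequencies $p$, let $Y$ be a column type class with frequencies $q$, and take the corresponding pair $\mu,\nu$. The standard estimate $p^{\otimes n}(X)\ge n^{-O(1)}$ gives
$$\mu^{\otimes n}(x)\ge e^{-2\eta n}/|X|\qquad(x\in X),$$
and likewise on $Y$. So Lemma 5 gives a circuit whose average degrees on $X$ and on $Y$ are at most $(Ke^{3\eta})^n$.

Call a row or column *bad* if its degree exceeds $(Ke^{4\eta})^n$. At most an $e^{-\eta n}$ fraction of $X$ is bad, and the same holds for $Y$.

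Now take any nonempty rectangle $X'\times Y'\subseteq X\times Y$. Permuting the $n$ coordinates preserves $M^{\otimes n}$, and this action is transitive on $X$ and on $Y$. By Markov's inequality, for some permuted copy of the circuit at most a $3e^{-\eta n}$ fraction of each of $X'$ and $Y'$ is bad. Use that copy, restricted to the good rows and good columns of $X'\times Y'$.

Two rectangles remain: the bad rows against all of $Y'$, and the good rows against the bad columns. Each has area at most $3e^{-\eta n}|X'||Y'|$. Treat them recursively.

Since $|X||Y|=e^{O(n)}$, the recursion starting from $X\times Y$ has depth $O(1/\eta)$. It therefore uses $2^{O(1/\eta)}$ restricted circuits, each of degree at most $(Ke^{4\eta})^n$. Summing over the polynomially many pairs of type classes gives $\delta(M)\le Ke^{4\eta}$. Let $\eta\to0$. ∎

## 4. A volume bound for disjointness

In Sections 4–7, $M=R_1$. Decomposing $R_1$ into its rows, or into its columns, uses only the coefficients $0,1$ and gives
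$$\Lambda_\alpha(f,g)\le f_0\|g\|_s+f_1g_0,\qquad\Lambda_\alpha(f,g)\le\|f\|_r\,g_0+f_0g_1.\tag{3}$$

Put $n_r(x)=(1+x^r)^{1/r}$ and $n_s(y)=(1+y^s)^{1/s}$. The derivatives $n_r'$ and $n_s'$ are increasing bijections from $[0,\infty)$ to $[0,1)$. Their inverses are, respectively,
$$\phi(\theta)=(\theta^{-s}-1)^{-\alpha},\qquad\psi(\theta)=(\theta^{-r}-1)^{-\beta},\qquad\phi(0)=\psi(0)=0.$$

**Proposition 7.** If $f_0,g_0\ge0$ and $f_1,g_1>0$, then
$$\Lambda_\alpha(f,g)\le f_0g_1+f_1g_0+\int_0^1\big(f_0-f_1\phi(\theta)\big)_+\big(g_0-g_1\psi(\theta)\big)_+\,d\theta.\tag{4}$$

*Proof.* By homogeneity, assume $f_1=g_1=1$. Let $L(x,y)=\Lambda_\alpha((x,1),(y,1))$. By (3), $L(0,0)=0$. For $t\ge0$, split $(x+t,1)=(x,1)+(t,0)$, and split the column weights similarly. Theorem 4 and (3) give
$$L(x+t,y)\le L(x,y)+t\,n_s(y),\qquad L(x,y+t)\le L(x,y)+t\,n_r(x).\tag{5}$$

Consider the path
$$\gamma(\theta)=\big(\min(f_0,\phi(\theta)),\ \min(g_0,\psi(\theta))\big).$$
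It is continuous, nondecreasing in both coordinates, and runs from $(0,0)$ to $(f_0,g_0)$. Sum (5) along finer and finer staircase approximations of $\gamma$. The sums converge to Riemann–Stieltjes integrals, so
$$L(f_0,g_0)\le\int_\gamma n_s(y)\,dx+\int_\gamma n_r(x)\,dy.$$

The path divides the box $[0,f_0]\times[0,g_0]$ into two parts. Since $n_s(y)=1+\int_0^y n_s'$, the first integral equals $f_0$ plus the double integral of $n_s'(y)$ over the part below $\gamma$. Likewise, the second equals $g_0$ plus the double integral of $n_r'(x)$ over the part above $\gamma$.

In the interior of the box, $n_s'(y)\le n_r'(x)$ below $\gamma$, and the reverse inequality holds above it. Therefore
$$L(f_0,g_0)\le f_0+g_0+\int_0^{f_0}\!\!\int_0^{g_0}\min\{n_r'(x),n_s'(y)\}\,dy\,dx.$$
The minimum exceeds $\theta$ exactly when $x>\phi(\theta)$ and $y>\psi(\theta)$. Integrating the area of this set over $\theta\in(0,1)$ gives (4). ∎

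It remains to bound (4) for all $\alpha$. For both size and degree, the worst case is $\alpha=1/2$.

## 5. Size: proof of Theorem 1(a)

Let $\phi_*(\theta)=\theta/\sqrt{1-\theta^2}$, the common value of $\phi$ and $\psi$ at $\alpha=1/2$. We claim that for all $\alpha,\theta\in(0,1)$,
$$(1-\phi(\theta))_+\,(1-\psi(\theta))_+\le(1-\phi_*(\theta))_+^2.\tag{6}$$

We may assume $\phi(\theta),\psi(\theta)<1$. Write $\theta=e^{-v}$ and put $k(t)=t\ln(e^{v/t}-1)$. The function $H(z)=\ln(e^z-1)$ is concave, and $k''(t)=v^2t^{-3}H''(v/t)$. So $k$ is concave.

The two numbers
$$p=-\ln\phi(\theta)=\frac\alpha\beta\,k(\beta),\qquad q=-\ln\psi(\theta)=\frac\beta\alpha\,k(\alpha)$$
are positive. By the AM–GM inequality and concavity,
$$\sqrt{pq}=\sqrt{k(\alpha)k(\beta)}\le k(1/2)=-\ln\phi_*(\theta).$$
In particular, $\phi_*(\theta)<1$.

Next, $\ln(1-e^{-w})$ is a concave function of $\ln w$, because its derivative with respect to $\ln w$ is the decreasing function $w/(e^w-1)$. Hence
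$$(1-e^{-p})(1-e^{-q})\le\big(1-e^{-\sqrt{pq}}\big)^2\le(1-\phi_*(\theta))^2.$$
This proves (6).

By (4) and (6), for every $\alpha$,
$$\begin{aligned}\Lambda_\alpha(\mathbf1,\mathbf1)&\le2+\int_0^{1/\sqrt2}\Big(\frac1{1-\theta^2}-\frac{2\theta}{\sqrt{1-\theta^2}}\Big)\,d\theta\\&=2+\operatorname{artanh}\frac1{\sqrt2}-2\Big(1-\frac1{\sqrt2}\Big)=\sqrt2+\ln(1+\sqrt2).\end{aligned}$$
Proposition 6(a), with coefficients $\{0,1\}$, completes the proof. ∎

## 6. Degree: proof of Theorem 1(b)

Define
$$A(\theta)=(1-\theta^s)^{\beta},\qquad B(\theta)=(1-\theta^r)^{\alpha},\qquad I(\theta)=\int_0^\theta\phi(u)\psi(u)\,du.$$
Differentiation gives $A'=-\phi$ and $B'=-\psi$. Also define
$$G(\tau)=\frac{\tau(\operatorname{artanh}\tau-\tau)}{1-\tau^2}.$$
Since $\operatorname{artanh}(1/\xi)=\xi$, we have $G(1/\xi)=1$.

**Lemma 8.** For $0<\tau<1$, we have $\tau I(\tau)\le4\alpha\beta\,G(\tau)\,A(\tau)B(\tau)$.

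*Proof.* The function $Q(z)=(e^z-1)/z=\int_0^1e^{tz}\,dt$ is increasing on $\mathbb R$. It is log-convex by Hölder's inequality.

For $u=e^{-v}$ with $v>0$, using $\alpha/\beta+\beta/\alpha\ge2$, we get
$$\frac1{\phi(u)\psi(u)}=\frac{v\,Q(v/\beta)^\alpha\,Q(v/\alpha)^\beta}{\beta^\alpha\alpha^\beta}\ge\frac{v\,Q(2v)}{\beta^\alpha\alpha^\beta}=\frac{u^{-2}-1}{2\beta^\alpha\alpha^\beta}.$$
Taking reciprocals and integrating gives $I(\tau)\le2\beta^\alpha\alpha^\beta(\operatorname{artanh}\tau-\tau)$.

Similarly, for $\tau=e^{-w}$,
$$A(\tau)B(\tau)=\frac{w\,Q(-w/\beta)^\beta\,Q(-w/\alpha)^\alpha}{\beta^\beta\alpha^\alpha}\ge\frac{w\,Q(-2w)}{\beta^\beta\alpha^\alpha}=\frac{1-\tau^2}{2\beta^\beta\alpha^\alpha}.$$
Dividing the bound on $\tau I(\tau)$ by this one proves the lemma. ∎

**Lemma 9.** Suppose $0<\tau<1$ and $4\alpha\beta\,G(\tau)\le1$. Then $\Lambda_\alpha(f,g)\le\|f\|_r\|g\|_s/\tau$ for all nonnegative $f,g$.

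*Proof.* Normalize so that $\|f\|_r=\|g\|_s=1$. If $f_1=0$ or $g_1=0$, then (3) gives $\Lambda_\alpha(f,g)\le1$. So assume $f_1,g_1>0$, and put
$$a(\theta)=\theta f_0+A(\theta)f_1,\qquad b(\theta)=\theta g_0+B(\theta)g_1.$$
Since $\|(\theta,A(\theta))\|_s=\|(\theta,B(\theta))\|_r=1$, Hölder's inequality gives $0\le a,b\le1$.

The derivatives $a'=f_0-f_1\phi$ and $b'=g_0-g_1\psi$ are strictly decreasing. They have unique zeros $\theta_f,\theta_g\in[0,1)$. Since $R_1$ is symmetric, we may exchange $(f,\alpha)$ with $(g,\beta)$ and assume $\theta_g\le\theta_f$. Then (4) says that $\Lambda_\alpha(f,g)\le E(\theta_g)$, where
$$\begin{aligned}E(\theta)&=f_0g_1+f_1g_0+\int_0^\theta a'b'\\&=\theta f_0g_0+B(\theta)f_0g_1+A(\theta)f_1g_0+I(\theta)f_1g_1.\end{aligned}$$
By Lemma 8, $I(\tau)\le A(\tau)B(\tau)/\tau$. Hence
$$E(\tau)\le a(\tau)b(\tau)/\tau.$$

The function $b$ increases as $\theta$ moves from $\tau$ to $\theta_g$, whichever of the two is larger. Also $a'\le f_0\le a(\tau)/\tau$ everywhere. Thus
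$$E(\theta_g)-E(\tau)=\int_\tau^{\theta_g}a'b'\le\frac{a(\tau)}\tau\big(b(\theta_g)-b(\tau)\big).\tag{7}$$
Adding the last two inequalities gives
$$\Lambda_\alpha(f,g)\le\frac{a(\tau)\,b(\theta_g)}\tau\le\frac1\tau.\tag{8}$$
This proves the lemma. ∎

Since $4\alpha\beta\le1$, Lemma 9 applies with $\tau=1/\xi$ for every $\alpha$. Proposition 6(b), with coefficients $\{0,1\}$, gives $\delta_+(R_1)\le\xi$. ∎

## 7. Cancellation: proof of Theorem 1(c)

Now allow the coefficients $\{0,\pm1\}$. All the bounds above remain valid. Writing $R_1$ as the all-ones matrix minus a single entry gives one more:
$$\Lambda_\alpha(f,g)\le\|f\|_r\|g\|_s+f_1g_1.\tag{9}$$
By Proposition 6(b), it suffices to show that the supremum of $\Lambda_\alpha(f,g)$, over all $\alpha$ and all nonnegative unit vectors $f,g$, is less than $\xi$.

Since $G$ is continuous, for each $\alpha\ne1/2$ Lemma 9 applies with some $\tau>1/\xi$. A single such $\tau$ serves all $\alpha\notin[1/4,3/4]$.

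The remaining triples $(\alpha,f,g)$ form a compact set. On it, $\Lambda_\alpha(f,g)$ is an infimum of continuous functions, so it is upper semicontinuous and attains its maximum. Suppose this maximum equals $\xi$.

At a maximizer we must have $\alpha=1/2$ and $f_1,g_1>0$. With $\tau=1/\xi$ and, by symmetry, $\theta_g\le\theta_f$, equality holds in (7) and (8). Since $f_1>0$, we have $a'<a(\tau)/\tau$ everywhere, so equality in (7) forces $\theta_g=\tau$. Equality in (8) then gives $a(\tau)=b(\tau)=1$. By the equality case of Cauchy–Schwarz,
$$f=g=\big(\tau,\sqrt{1-\tau^2}\big).$$

Let $e=(1,t)$ with $t>0$. For small $\varepsilon>0$, the vector $f-\varepsilon e$ is nonnegative. Theorem 4, inequality (9) and Lemma 9 give
$$\xi=\Lambda_{1/2}(f,g)\le\varepsilon\big(\sqrt{1+t^2}+tf_1\big)+\xi\,\|f-\varepsilon e\|_2.$$
Now $\|f-\varepsilon e\|_2=1-\varepsilon(\tau+tf_1)+O(\varepsilon^2)$. Letting $\varepsilon\to0$, we obtain
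$$1+(\xi-1)\,tf_1\le\sqrt{1+t^2}.$$
This is false for small $t>0$. Hence the maximum is less than $\xi$, and $\delta(R_1)<\xi$. ∎

## 8. Other matrices: proof of Theorem 2

**(a)** Let $g_*$ be the weight of the all-ones column of $P$, and let $t\in[0,1]$. Split
$$g=(g_0,\dots,g_{c-1},tg_*)+(0,\dots,0,(1-t)g_*).$$
Decompose $P$ into rows for the first part and into columns for the second. By Theorem 4,
$$\Lambda_\alpha(f,g)\le\sum_if_i\,\|(g_i,tg_*)\|_s+(1-t)\|f\|_r\,g_*.\tag{10}$$

For size, put $z=\beta\ln c$ and $t=e^{-\beta z}$. Using $1-t\le\beta z$ and $z(1+z)\le e^z$, we get
$$\frac{\Lambda_\alpha(\mathbf1,\mathbf1)}c\le(1+e^{-z})^\beta+\beta ze^{-z}\le1+\frac{z(1+z)e^{-z}}{\ln c}\le1+\frac1{\ln c}.$$

For degree, let $f,g$ be positive unit vectors, and put $m=g_*^s$ and $\lambda=c^{-\beta/\alpha}$. By (10) and Hölder's inequality,
$$\Lambda_\alpha(f,g)\le(1-m+ct^sm)^\beta+(1-t)m^\beta.$$
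Choose $t$ so that $ct^sm=\lambda(1-m)/(1-\lambda)$. This satisfies $t\le1$ exactly when $m$ is at least a threshold $m_0$, at which $t=1$. Since $(\lambda/c)^\beta=\lambda$, the bound becomes
$$(1-\lambda)^\alpha(1-m)^\beta+m^\beta\le(2-\lambda)^\alpha,$$
again by Hölder's inequality. For $m<m_0$, take $t=1$. The resulting bound $(1+(c-1)m)^\beta$ is at most its value at $m_0$.

Proposition 6 now gives both bounds. For the asymptotic form, if $\beta/\alpha\le\ln\ln c/(2\ln c)$, then $(2-\lambda)^\alpha\le2-(\ln c)^{-1/2}$. Otherwise $(2-\lambda)^\alpha\le2^\alpha\le2-\Omega(\ln\ln c/\ln c)$.

**(b)** Any one prescribed entry of $M$ can be changed to make the matrix have rank one. Hence $\Lambda_\alpha(f,g)\le\|f\|_r\|g\|_s+f_ig_j$ for all $i,j$.

Put $w=1/4$ and split the row weights as
$$\mathbf1=\frac{(1,w^\alpha)+(w^\alpha,1)}{1+w^\alpha}.$$
Split the column weights in the same way, with $\beta$ in place of $\alpha$. In each of the four resulting cases, change the entry in the lighter row and the lighter column. By Theorem 4,
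$$\Lambda_\alpha(\mathbf1,\mathbf1)\le\frac{4(1+2w)}{(1+w^\alpha)(1+w^\beta)}\le\frac{4(1+2w)}{(1+\sqrt w)^2}=\frac83.$$
Proposition 6(a) completes the proof. ∎
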